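\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{main}{Theorem}

\begin{document}

\title[Energy and index for a critical Neumann problem]{Optimal lower bounds for the energy and the Morse index of all solutions of a critical Neumann problem with a lower-order absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^N$ be a smooth bounded domain, $N\ge3$, $a>0$ and $2<q<2^*=\frac{2N}{N-2}$. We study the Neumann problem for
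$$-\Delta u+au=|u|^{2^*-2}u-\alpha|u|^{q-2}u.$$
For $N\ge5$ and $q=2^\#=\frac{2(N-1)}{N-2}$, Costa and Gir\~ao proved that least energy solutions cease to exist when $\alpha$ is large. We show that every nonzero solution, of any sign, has energy and Morse index at least $c\,\alpha^{1/s}$, where $s=N-\frac{N-2}{2}q$. This holds for $q\ge2^\#$ if $N\ge4$ and for $q>2^\#$ if $N=3$, and it fails in all other cases. The power of $\alpha$ is optimal, for instance in a ball. For $q=2^\#$ the bound is linear in $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$ and let $\Om\subset\R^N$ be a bounded domain with smooth boundary. Write $2^*=\frac{2N}{N-2}$ and $2^\#=\frac{2(N-1)}{N-2}$, and fix $a>0$ and $2<q<2^*$. For $\alpha\ge0$ we study
\begin{equation}\label{P}\tag{$\mathcal P_\alpha$}
\begin{cases}
-\Delta u+au=|u|^{2^*-2}u-\alpha|u|^{q-2}u&\text{in }\Om,\\
\partial u/\partial\nu=0&\text{on }\partial\Om.
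\end{cases}
\end{equation}
The associated energy is
$$\Phi_\alpha(u)=\int_\Om\Big(\frac12|\nabla u|^2+\frac a2u^2+\frac\alpha q|u|^q-\frac1{2^*}|u|^{2^*}\Big).$$
By a \emph{least energy solution} we mean a minimizer of $\Phi_\alpha$ on the Nehari manifold $\mathcal N=\{u\in H^1(\Om)\setminus\{0\}:\Phi_\alpha'(u)u=0\}$.

X.-J.~Wang \cite{W} showed that such a minimizer exists for every $\alpha$ when $q<2^\#$. Costa and Gir\~ao \cite{CG} showed that for $q=2^\#$ and $N\ge5$ there is a finite threshold $\alpha_0>0$: a minimizer exists below $\alpha_0$ and does not exist above it. Their proof compares the minimizer with a single instanton concentrating on the boundary.

Problem \eqref{P} always has a positive constant solution. It is therefore natural to ask how large the energy of the solutions that remain beyond the threshold must be. The result of \cite{CG} only places it above $S^{N/2}/(2N)$, where $S$ is the best Sobolev constant of $\R^N$. For the exponent of \cite{CG}, our answer is as follows.

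\begin{main}
Let $N\ge4$ and $q=2^\#$. There is $c=c(a,\Om)>0$ such that every nonzero solution of \eqref{P}, positive or not, has energy at least $c\alpha$ and Morse index at least $c\alpha$. If $\Om$ is a ball, then for all large $\alpha$ there is a positive solution whose energy and Morse index are at most $C\alpha$.
\end{main}

Least energy solutions have Morse index one and energy at most $S^{N/2}/(2N)$. So either lower bound implies the nonexistence theorem of \cite{CG} and extends it to $N=4$. The full results, stated in Section~2, cover every $N\ge3$ and every $q\in(2,2^*)$.

The idea of the proof is the following. A solution of index $k$ is large only near a set of at most $k$ points. Its superlevel sets therefore have short projections on the coordinate axes. On such sets one can prescribe the derivative of a Lipschitz map almost freely. We use this freedom to build a vector field which is tangent to $\partial\Om$ and is close to a dilation on all superlevel sets simultaneously. In the Pohozaev identity for this field there is no boundary term, the dilation produces $\alpha\int|u|^q$, and for $q=2^\#$ the error is at most $Ck\int|u|^q$. No blow-up analysis is involved, which is why sign changes and unbounded energies cause no difficulty.

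Sharp inequalities related to the threshold $\alpha_0$ are due to Zhu \cite{Z} and Gir\~ao \cite{G1,G2}. Deng, Shi and Wang \cite{DSW} recently proved an analogue of \cite{CG} with a critical boundary nonlinearity, again for least energy solutions and $N\ge5$. Positive solutions of bounded energy of critical equations with a large \emph{linear} term were studied by Druet, Hebey and Vaugon \cite{DHV}, who used Pohozaev obstructions on conformally flat manifolds, and by Esposito \cite{E}. Our use of the Morse index follows ideas of Bahri and Lions \cite{BL} and Farina \cite{F}. Lipschitz functions with prescribed slope on thin sets are a known tool in differentiability theory, see \cite{ACP}. The upper bound uses the penalization method of del Pino and Felmer \cite{dPF}.

Section~2 contains the notation and the statements. In Section~3 we locate the points where a solution concentrates, and in Section~4 we prove the lower bounds. Section~5 deals with least energy solutions, and Section~6 with the optimality of the rate. The vector field is constructed in Appendix~A.

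\section{The setup and statement of the main results}

We write
$$p=2^*,\qquad \theta=p-q,\qquad s=\tfrac{N-2}{2}\,\theta=N-\tfrac{N-2}{2}\,q,$$
so that $s=1$ when $q=2^\#$. Integrals are over $\Om$ by default, $|\cdot|_r$ is the norm of $L^r(\Om)$, $\|u\|^2=|\nabla u|_2^2+a|u|_2^2$, and $\Om_r(x)=\Om\cap B(x,r)$. Unless we say otherwise, $c$ and $C$ are positive constants depending only on $\Om$, $a$ and $q$.

A \emph{solution} is a critical point of $\Phi_\alpha$ in $H^1(\Om)$. By standard regularity theory it belongs to $C^2(\bar\Om)$. Its \emph{Morse index} $m(u)$ is the largest dimension of a subspace of $H^1(\Om)$ on which
$$Q_u(\phi)=\|\phi\|^2+\int\big(\alpha(q-1)|u|^{q-2}-(p-1)|u|^{p-2}\big)\phi^2$$
is negative definite. For $u\in\mathcal N$ we have $\|u\|^2+\alpha|u|_q^q=|u|_p^p$, and hence
\begin{equation}\label{nehari}
\Phi_\alpha(u)=\Big(\frac12-\frac1q\Big)\|u\|^2+\Big(\frac1q-\frac1p\Big)|u|_p^p,\qquad Q_u(u)<0.
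\end{equation}
The relevant range of exponents is
\begin{equation}\label{H}\tag{H}
N\ge4\ \text{ and }\ 2^\#\le q<2^*,\qquad\text{or}\qquad N=3\ \text{ and }\ 2^\#<q<2^*.
\end{equation}
Equivalently, $0<s\le1$ and $s<N-2$. Our main result is

\begin{theorem}\label{T1}
Assume \eqref{H}. There is $c=c(\Om,a,q)>0$ such that, for every $\alpha\ge0$, every nonzero solution $u$ of \eqref{P} satisfies
$$\Phi_\alpha(u)\ge c\,\alpha^{1/s}\qquad\text{and}\qquad m(u)\ge c\,\alpha^{1/s}.$$
\end{theorem}

The next theorem determines all pairs $(N,q)$ with a finite threshold. It also shows that, in every domain, both bounds of Theorem~\ref{T1} fail when \eqref{H} does.

\begin{theorem}\label{T2}
Let $N\ge3$ and $2<q<2^*$. There is $\alpha_0\in(0,+\infty]$ such that:
\begin{enumerate}
\item[(i)] \eqref{P} has a positive least energy solution if $\alpha<\alpha_0$, and has no least energy solution if $\alpha>\alpha_0$;
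\item[(ii)] $\alpha_0$ is finite if and only if \eqref{H} holds;
\item[(iii)] if $q>2^\#$, there is also a positive least energy solution for $\alpha=\alpha_0$.
\end{enumerate}
\end{theorem}

Here the case $q<2^\#$ is due to \cite{W}, and the case $q=2^\#$, $N\ge5$ to \cite{CG}. Finally, the power $1/s$ cannot be increased for any pair $(N,q)$.

\begin{theorem}\label{T3}
Write $x=(x',x'')\in\R^2\times\R^{N-2}$. Suppose that $\Om$ meets the plane $\{x''=0\}$ and is invariant under rotations of $x'$ and under $x''\mapsto-x''$. Then, for all large $\alpha$, problem \eqref{P} has a positive solution with
$$\Phi_\alpha(u)+m(u)\le C\alpha^{1/s}.$$
\end{theorem}

This applies to balls, annuli and solid tori. We do not know whether the upper bound holds in every domain. We do not address the value of $\alpha_0$, or the case $q=2^\#$, $\alpha=\alpha_0$.

We close this section with two standard local estimates. Let $u$ be a solution. Kato's inequality, obtained by testing with $\phi u/\sqrt{u^2+\delta}$ and letting $\delta\to0$, gives
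\begin{equation}\label{kato}
\int\big(\nabla|u|\cdot\nabla\phi+a|u|\phi\big)\le\int|u|^{p-1}\phi\qquad\text{for }0\le\phi\in H^1(\Om).
\end{equation}
Near a boundary point we flatten $\partial\Om$ and reflect evenly. Then $|u|$ becomes a subsolution of a uniformly elliptic equation in divergence form, whose coefficients depend only on $\Om$. Hence there is $R_0=R_0(\Om)>0$ such that, for $x\in\bar\Om$ and $R\le R_0$,
\begin{equation}\label{pot}
|u(x)|\le CR^{-N}\int_{\Om_R(x)}|u|+C\int_{\Om_R(x)}\frac{|u(y)|^{p-1}}{|x-y|^{N-2}}\,dy,
\end{equation}
and, for $\sigma>N/2$,
\begin{equation}\label{moser}
\int_{\Om_R(x)}|u|^{(p-2)\sigma}\le KR^{N-2\sigma}\quad\Longrightarrow\quad|u(x)|\le C_{K,\sigma}R^{-N}\int_{\Om_R(x)}|u|.
\end{equation}
Indeed, \eqref{moser} is the De Giorgi--Moser bound \cite[Theorem 4.1]{HL}. For \eqref{pot}, one subtracts the Green potential of the right hand side in a ball, applies the same bound to the difference, and uses the Green function estimate of \cite{LSW}. The constants do not depend on $a$ or $\alpha$.

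\section{The concentration points of a solution}

Let $u$ be a nonzero solution. We call a ball centred in $\bar\Om$ \emph{unstable} if $Q_u(\phi)<0$ for some $\phi\in H^1(\Om)$ vanishing outside the ball, and \emph{stable} otherwise.

\begin{lemma}\label{stable}
If $B(x,r)$ is stable and $r\le\diam\Om$, then $|u(x)|\le Cr^{-\frac{N-2}{2}}$.
\end{lemma}

\begin{proof}
We may assume $r\le R_0$. Let $w=|u|^{q-2}u$, $V=|u|^{p-2}$ and $\phi\in C^1_c(B(x,r))$. Since $q-1\le2q-3$, we have pointwise
$$|\nabla(w\phi)|^2\le(q-1)\nabla u\cdot\nabla\big(|u|^{2q-4}u\,\phi^2\big)+w^2|\nabla\phi|^2.$$
We insert this in $Q_u(w\phi)\ge0$ and use the equation, tested with $|u|^{2q-4}u\,\phi^2$. The terms containing $\alpha$ cancel, and there remains
$$\int\big(\theta V+(q-2)a\big)w^2\phi^2\le\int w^2|\nabla\phi|^2.$$
Put $\sigma=1+\frac{2q-2}{p-2}>\frac N2$, so that $w^2=V^{\sigma-1}$. Take $\phi=\zeta^\sigma$, where $\zeta\ge0$ is a cutoff function equal to $1$ on $B(x,r/2)$, with $|\nabla\zeta|\le C/r$. Then
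$$\theta\int(V\zeta^2)^\sigma\le\sigma^2\int(V\zeta^2)^{\sigma-1}|\nabla\zeta|^2,$$
and H\"older's inequality gives $\int_{\Om_{r/2}(x)}V^\sigma\le Cr^{N-2\sigma}$. By \eqref{moser} and H\"older's inequality again, $|u(x)|\le Cr^{-2/(p-2)}$, which is the assertion.
\end{proof}

\begin{lemma}\label{points}
There is a set $Z\subset\bar\Om$ of $k\ge1$ points such that
\begin{equation}\label{k}
k\le m(u),\qquad k\le C\Phi_\alpha(u),
\end{equation}
and
\begin{equation}\label{weak}
|u(x)|\le C\dist(x,Z)^{-\frac{N-2}{2}}\qquad\text{for }x\in\bar\Om\setminus Z.
\end{equation}
\end{lemma}

\begin{proof}
If $B$ is unstable, then for some $\phi\ne0$ vanishing outside $B$,
$$\|\phi\|^2<(p-1)\int|u|^{p-2}\phi^2\le C\Big(\int_{\Om\cap B}|u|^p\Big)^{2/N}\|\phi\|^2.$$
So $\int_{\Om\cap B}|u|^p\ge c$. By \eqref{nehari} and the definition of $m(u)$, any family of $k$ disjoint unstable balls satisfies \eqref{k}.

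Let $r(x)$ be the infimum of the radii of the unstable balls centred at $x$. It is positive by the above, and at most $\diam\Om$ because $Q_u(u)<0$. Set $B_x=B(x,2r(x))$. We choose points $z_1,z_2,\dots$ successively. Among all $x$ such that $B_x$ is disjoint from $B_{z_1},\dots,B_{z_{i-1}}$, we take for $z_i$ one for which $r(z_i)$ is at most twice the infimum of $r(x)$. The process stops after $k$ steps, with $k$ as in \eqref{k}. Let $Z=\{z_1,\dots,z_k\}$.

Given $x\in\bar\Om$, let $i$ be the first index such that $B_{z_i}$ meets $B_x$. Then $r(z_i)\le2r(x)$, so $\dist(x,Z)\le6r(x)$. Lemma~\ref{stable}, applied to $B(x,r(x)/2)$, gives \eqref{weak}.
\end{proof}

For $E\subset\R^N$, let $\ell(E)$ be the sum of the outer Lebesgue measures of the projections of $E$ on the $N$ coordinate axes. The function $\ell$ is monotone and countably subadditive, and $\ell(B(x,r))=2Nr$. We define
$$L(\la)=\ell\big(\{x\in\Om:|u(x)|>\la\}\big).$$
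By \eqref{weak}, the set $\{|u|>\la\}$ is covered by $k$ balls of radius $C\la^{-2/(N-2)}$. Therefore
\begin{equation}\label{level}
L(\la)\le C\min\big\{1,\,k\la^{-\frac2{N-2}}\big\},\qquad\big|\{|u|>\la\}\big|\le Ck\la^{-p}.
\end{equation}

\section{Nonexistence of solutions of low energy or low index}

In this section we prove Theorem~\ref{T1}. We assume \eqref{H} and keep $u$, $Z$, $k$ and $L$ as above. In view of \eqref{k}, it is enough to show that
\begin{equation}\label{goal}
\alpha\le Ck^s.
\end{equation}
We write $\sym A=\frac12(A+A^T)$. The following result is proved in Appendix~A.

\begin{proposition}\label{field}
Let $E_1\supset E_2\supset\cdots$ be open subsets of $\Om$ with $\ell(E_j)\le2^{-j}$. There is a Lipschitz map $X:\bar\Om\to\R^N$, with $X\cdot\nu=0$ on $\partial\Om$, such that $h=\sym DX-I$ satisfies
$$|h|\le C\ \text{ a.e.\ in }\Om,\qquad|h|\le C2^{-j}\ \text{ a.e.\ in }E_j\quad(j\ge1).$$
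The constant $C$ depends only on $\Om$.
\end{proposition}

We set
$$W(\la)=\int|u|^{p-1}\min\{|u|,\la\}.$$
Testing the equation with the truncation of $u$ at the levels $\pm\la$ gives
\begin{equation}\label{trunc}
\int_{\{|u|\le\la\}}|\nabla u|^2+\int\big(a|u|+\alpha|u|^{q-1}\big)\min\{|u|,\la\}=W(\la).
\end{equation}

\begin{lemma}\label{poho}
We have
$$\alpha|u|_q^q\le C\int_0^\infty L(\la)W(\la)\,\frac{d\la}\la.$$
\end{lemma}

\begin{proof}
The function $L$ is nonincreasing and right continuous, and vanishes for large $\la$. Let $\la_j=\min\{\la\ge0:L(\la)\le2^{-j}\}$, and apply Proposition~\ref{field} to $E_j=\{x\in\Om:|u(x)|>\la_j\}$. For every $\la>0$,
\begin{equation}\label{hL}
|h|\le CL(\la)\qquad\text{a.e.\ in }\{|u|>\la\}.
\end{equation}
Indeed, if $2^{-j-1}<L(\la)\le2^{-j}$ with $j\ge1$, this set lies in $E_j$. If $L(\la)>\frac12$ we use $|h|\le C$, and if $L(\la)=0$ the set is empty.

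Consider the symmetric tensor
$$T=\nabla u\otimes\nabla u-\Big(\frac12|\nabla u|^2+\frac a2u^2+\frac\alpha q|u|^q-\frac1p|u|^p\Big)I.$$
It belongs to $C^1(\bar\Om)$ and is divergence free, and $T\nu$ is parallel to $\nu$ on $\partial\Om$. Since $X$ is tangent, $\int T:DX=0$. Using $u\in\mathcal N$ to compute the integral of the trace, we get
$$a|u|_2^2+\frac sq\,\alpha|u|_q^q=-\int\operatorname{tr}T=\int T:h\le C\int|h|\,e,$$
where $e=|\nabla u|^2+au^2+\alpha|u|^q+|u|^p$. By \eqref{trunc}, $\int_{\{|u|\le\la\}}e\le2W(\la)$. Also, $e=0$ a.e.\ on $\{u=0\}$. Splitting the rest of $\Om$ into the sets $\{2^i<|u|\le2^{i+1}\}$ and using \eqref{hL},
$$\int|h|\,e\le C\sum_{i\in\mathbb Z}L(2^i)W(2^{i+1}).$$
Finally, $L(2^i)W(2^{i+1})\le4L(\la)W(\la)$ for $2^{i-1}\le\la\le2^i$.
\end{proof}

\emph{Proof of \eqref{goal} when $\theta<1$.} This includes all cases with $N\ge5$, because $\theta\le\frac2{N-2}$. Since $s\le1$, \eqref{level} gives $L(\la)\le Ck^s\la^{-\theta}$. Moreover,
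\begin{equation}\label{elem}
\int_0^\infty\la^{-\gamma}\min\{t,\la\}\,\frac{d\la}\la=\frac{t^{1-\gamma}}{\gamma(1-\gamma)}\qquad(0<\gamma<1,\ t\ge0).
\end{equation}
By Lemma~\ref{poho} and Fubini's theorem,
$$\alpha|u|_q^q\le Ck^s\int|u|^{p-\theta}=Ck^s|u|_q^q.$$
This is \eqref{goal}.\hfill$\square$

\medskip

If $\theta\ge1$, then either $N=4$ and $q=3$, or $N=3$ and $4<q\le5$. The integral in \eqref{elem} with $\gamma=\theta$ now diverges at $0$, and we need a better estimate for the low level sets. We define $\eps$ and $\Lambda$ by
$$|u|_q^q=k\eps^s,\qquad\Lambda=\eps^{-\frac{N-2}2}.$$

\begin{lemma}\label{low}
Suppose $\theta\ge1$. Let $\la>0$ and $\tau=\Lambda/\la$. If $\tau\le1$, then
$$L(\la)\le Ck\eps\,\tau^{\frac2{N-2}},\qquad W(\la)\le Ck(1+|\log\tau|).$$
If $\tau\ge1$, then
$$L(\la)\le Ck\eps\,\Gamma(\tau),\qquad W(\la)\le Ck/\tau,$$
where $\Gamma(\tau)=\tau^{7/8}$ for $N=4$ and $\Gamma(\tau)=\tau\log(2\tau)$ for $N=3$.
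\end{lemma}

\begin{proof}
\emph{Estimate for $W$.} Let $\mu$ be the measure $|u|^{p-1}dx$ on $\Om$. Summing the second inequality of \eqref{level} over dyadic levels gives $\mu\{|u|>t\}\le Ck/t$. Since $\theta\ge1$ and $\Lambda^\theta\eps^s=1$,
\begin{equation}\label{mass}
\mu(\Om)\le\Lambda^{\theta-1}|u|_q^q+\mu\{|u|>\Lambda\}\le Ck/\Lambda.
\end{equation}
Both bounds for $W(\la)=\int_0^\la\mu\{|u|>t\}\,dt$ follow.

\emph{Estimate for $L$.} For $\tau\le1$ the bound is contained in \eqref{level}. Let $\tau\ge1$. We rewrite \eqref{mass} as
\begin{equation}\label{mass2}
\mu(\Om)/\la\le Ck\eps^{N-2}\tau,
\end{equation}
and introduce the radii
$$\rho=\eps\tau^{1/2},\qquad r=\delta\eps\tau^{1/8},\qquad R=\eps\tau^{\frac q{N-1}},\qquad R'=\min\{R,R_0\},$$
where $\delta\le\frac12$ is a small constant. The points within distance $\rho$ of $Z$ contribute at most $Ck\eps\tau^{1/2}$ to $L(\la)$.

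Let $x$ be any other point with $|u(x)|>\la$. Since $r\le\rho/2$, \eqref{weak} gives
$$\int_{B(x,r)}\frac{d\mu(y)}{|x-y|^{N-2}}\le Cr^2\rho^{-\frac{N+2}2}=C\delta^2\Lambda\tau^{-\frac{N+1}4}\le C\delta^2\la.$$
We fix $\delta$ so small that this term contributes at most $\la/2$ to the right hand side of \eqref{pot}, applied with radius $R'$. Then $x$ satisfies one of the inequalities
$$\text{(A)}\ \ (R')^{-N}\int_{\Om_{R'}(x)}|u|\ge c\la,\qquad\quad\text{(B)}\ \ \int_{\{r\le|x-y|<R\}}\frac{d\mu(y)}{|x-y|^{N-2}}\ge c\la.$$

Suppose $R\le R_0$. Then (A) implies $\int_{\Om_R(x)}|u|^q\ge c\la^qR^N$. A maximal disjoint family of such balls has at most $Ck\eps^s\la^{-q}R^{-N}=Ck\eps^N\tau^qR^{-N}$ members, and the doubled balls cover the points satisfying (A). These points therefore contribute at most $Ck\eps^N\tau^qR^{1-N}=Ck\eps$ to $L(\la)$.

Suppose $R>R_0$ and some point satisfies (A). Taking $\phi=1$ in \eqref{kato} gives $a|u|_1\le\mu(\Om)$, so that $\la\le C\mu(\Om)$. By \eqref{mass2}, $1\le Ck\eps^{N-2}\tau$. In this case we conclude directly:
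$$L(\la)\le\ell(\Om)\le C(k\eps^{N-2}\tau)^{\frac1{N-2}}\le Ck\eps\,\Gamma(\tau).$$

It remains to treat the points satisfying (B). Let $\Theta(x)=\sup_{t>0}\mu(B(x,t))/t$. Summing over dyadic annuli, the integral in (B) is at most $C\Theta(x)/r$ if $N=4$, and at most $C\Theta(x)\log(2\tau)$ if $N=3$. So $\Theta(x)>\Theta_0$, where $\Theta_0=c\la r$ if $N=4$ and $\Theta_0=c\la/\log(2\tau)$ if $N=3$. By Vitali's covering lemma and \eqref{mass2},
$$\ell(\{\Theta>\Theta_0\})\le C\mu(\Om)/\Theta_0\le Ck\eps\,\Gamma(\tau).$$
Adding the three contributions completes the proof.
\end{proof}

\emph{Proof of \eqref{goal} when $\theta\ge1$.} Let $0<\beta\le1$ with $\beta<N-2$. As $L$ is bounded, $L\le CL^\beta$. Lemmas~\ref{poho} and~\ref{low} give
$$\alpha k\eps^s\le Ck(k\eps)^\beta\left[\int_0^1\tau^{\frac{2\beta}{N-2}}(1+|\log\tau|)\frac{d\tau}\tau+\int_1^\infty\Gamma(\tau)^\beta\frac{d\tau}{\tau^2}\right].$$
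Both integrals converge, so
\begin{equation}\label{beta}
\alpha\le C_\beta\,k^\beta\eps^{\beta-s}.
\end{equation}
By \eqref{H} we may take $\beta=s$. This proves \eqref{goal}, and with it Theorem~\ref{T1}.\hfill$\square$

\begin{remark}
When $\theta<1$, and in particular when $N\ge5$, the constants in \eqref{weak} and \eqref{goal} do not depend on $a$. The bound for the Morse index is then uniform in $a>0$.
\end{remark}

For $q>2^\#$ the same estimates prevent solutions of bounded energy from converging weakly to zero.

\begin{lemma}\label{nonvan}
Let $q>2^\#$ and $\alpha_1,K>0$. There is $c_1>0$ such that $|u|_q\ge c_1$ for every nonzero solution with $\alpha\ge\alpha_1$ and $\Phi_\alpha(u)\le K$.
\end{lemma}

\begin{proof}
Here constants may depend on $\alpha_1$ and $K$. We have $1\le k\le C$ and $s<1$. If $\theta\ge1$, then \eqref{beta} with $s<\beta<1$ bounds $\eps$ from below, and the lemma follows.

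If $\theta<1$, fix $\gamma>0$ so small that $0<\theta\pm\gamma<\min\{1,\frac2{N-2}\}$. By \eqref{level}, $L(\la)\le C\la^{-(\theta\pm\gamma)}$ for both signs. Put $v=\min\{|u|,1\}$. Lemma~\ref{poho} and \eqref{elem} give
$$|u|_q^q\le C\int\min\{|u|^{q-\gamma},|u|^{q+\gamma}\}\le\frac12|u|_q^q+C|v|_p^p.$$
By \eqref{trunc} and $p-1<q<p$, we have $|v|_p^2\le C\|v\|^2\le CW(1)\le C|u|_q^q$. Hence $|u|_q^q\le C(|u|_q^q)^{p/2}$, and $p>2$.
\end{proof}

\section{Existence and nonexistence of least energy solutions}

In this section we prove Theorem~\ref{T2}. For $u\ne0$, the function $t^{1-q}\frac d{dt}\Phi_\alpha(tu)$ decreases strictly from $+\infty$ to $-\infty$ on $(0,\infty)$. Consequently
$$c_\alpha:=\inf_{\mathcal N}\Phi_\alpha=\inf_{u\ne0}\max_{t>0}\Phi_\alpha(tu)>0,$$
and $c_\alpha$ is the mountain pass level of $\Phi_\alpha$. It is nondecreasing and upper semicontinuous in $\alpha$. Since $Q_u(u)<0$ on $\mathcal N$, minimizers on $\mathcal N$ are solutions. If $u$ is a minimizer, so is $|u|$, which is positive by the maximum principle. Put $c_\infty=S^{N/2}/(2N)$.

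We use two known facts. The first is Cherrier's inequality \cite{Ch}: for each $\varsigma>0$ there is $C_\varsigma$ such that
\begin{equation}\label{cherrier}
(2^{-2/N}S-\varsigma)|u|_p^2\le|\nabla u|_2^2+C_\varsigma|u|_2^2\qquad\text{for }u\in H^1(\Om).
\end{equation}
The second is due to Adimurthi and Mancini \cite{AM} and Wang \cite{W}. Let $x_0\in\partial\Om$ be a point where all principal curvatures are positive, and let
$$U_\eps(x)=\Big(\frac{N(N-2)\eps}{N(N-2)\eps^2+|x-x_0|^2}\Big)^{\frac{N-2}2}.$$
As $\eps\to0$, both $\|U_\eps\|^2$ and $|U_\eps|_p^p$ tend to $S^{N/2}/2$, and
\begin{equation}\label{AM}
\max_{t>0}\Phi_0(tU_\eps)\le\begin{cases}c_\infty-c\,\eps&\text{if }N\ge4,\\ c_\infty-c\,\eps|\log\eps|&\text{if }N=3.\end{cases}
\end{equation}
Direct integration shows that $|U_\eps|_q^q$ is $o(1)$ for $q<2^*$, is $O(\eps)$ for $q=2^\#$, and is $o(\eps)$ for $2<q<2^\#$. For fixed $\alpha$ the maximum point of $t\mapsto\Phi_\alpha(tU_\eps)$ stays bounded, so
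\begin{equation}\label{test}
c_\alpha\le\max_{t>0}\Phi_0(tU_\eps)+C_\alpha|U_\eps|_q^q.
\end{equation}
Thus $c_0<c_\infty$, and $c_\alpha\le c_\infty$ for all $\alpha$. By monotonicity and upper semicontinuity, there is $\alpha_0\in(0,+\infty]$ such that
$$\{\alpha\ge0:c_\alpha<c_\infty\}=[0,\alpha_0).$$

\emph{Proof of} (i). Let $\alpha<\alpha_0$ and let $(u_j)$ be a Palais--Smale sequence at the level $c_\alpha$. The quantity $\Phi_\alpha(u_j)-\frac1q\Phi_\alpha'(u_j)u_j$ is given by the formula in \eqref{nehari}. So $(u_j)$ is bounded, and a subsequence converges weakly to a solution $u$ with $\Phi_\alpha(u)\le c_\alpha$. If $u=0$, then $|\nabla u_j|_2^2$ and $|u_j|_p^p$ both tend to $Nc_\alpha>0$, and \eqref{cherrier} gives $c_\alpha\ge c_\infty$, which is false. Hence $u$ is a minimizer.

If $\alpha>\alpha_0$, a minimizer $u$ would give the contradiction
$$c_\infty=c_{\alpha_0}\le\max_{t>0}\Phi_{\alpha_0}(tu)<\max_{t>0}\Phi_\alpha(tu)=c_\infty.$$

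\emph{Proof of} (ii). Under \eqref{H}, Theorem~\ref{T1} gives $c\,\alpha^{1/s}\le c_\infty$ for all $\alpha<\alpha_0$, so $\alpha_0$ is finite. If \eqref{H} fails, then either $q<2^\#$, or $N=3$ and $q=2^\#$. In both cases \eqref{AM} and \eqref{test} give $c_\alpha<c_\infty$ for every $\alpha$.

\emph{Proof of} (iii). Take minimizers $u_j$ for a sequence $\alpha_j\nearrow\alpha_0$. By \eqref{nehari}, a subsequence converges weakly in $H^1(\Om)$, and strongly in $L^q(\Om)$, to a solution $u$ with $\Phi_{\alpha_0}(u)\le c_\infty=c_{\alpha_0}$. By Lemma~\ref{nonvan}, $u\ne0$, so $u$ is a minimizer.\hfill$\square$

\section{Existence of solutions with energy of order $\alpha^{1/s}$}

In this section we prove Theorem~\ref{T3}, by finding solutions concentrated near a circle in $\partial\Om$. Put $\kappa=\alpha^{1/s}$ and $u=\kappa^{(N-2)/2}v$. For positive functions the equation becomes
\begin{equation}\label{scaled}
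\kappa^{-2}(-\Delta v+av)+v^{q-1}=v^{p-1}.
\end{equation}
Let $H$ be the space of functions in $H^1(\Om)$ which have the symmetries in the theorem. We also regard them as functions of $y=(r,x'')\in\omega\subset\R^{N-1}$, where $r=|x'|$ and $\omega$ is the cross-section of $\Om$. The volume element is $2\pi r\,dy$.

There is a point $y_0=(r_0,0)\in\partial\omega$ with $r_0>0$. By symmetry, the normal at $y_0$ is parallel to the $r$-axis. So we can fix $0<\delta\le r_0/4$ such that $(r_0\pm\delta,0)\notin\partial\omega$. Let $\mathcal T$ be the tube $\{|y-y_0|<\delta\}$.

\medskip

\emph{The penalized problem.} As in \cite{dPF}, we weaken the nonlinearity outside $\mathcal T$. Define
$$f(x,t)=\begin{cases}t_+^{p-1}&\text{in }\mathcal T,\\ \min\{t_+^{p-1},\frac12t_+^{q-1}\}&\text{outside }\mathcal T,\end{cases}\qquad F(x,t)=\int_0^tf(x,t')\,dt'.$$
Then $f/t^{q-1}$ is nondecreasing in $t>0$, and so $qF\le tf$. Let
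$$J(v)=\kappa^{N-1}\Big[\frac{\|v\|^2}{2\kappa^2}+\frac1q|v|_q^q-\int F(x,v)\Big].$$
We have
\begin{equation}\label{J}
J(v)-\frac1qJ'(v)v=\kappa^{N-1}\Big[\Big(\frac12-\frac1q\Big)\frac{\|v\|^2}{\kappa^2}+\int\Big(\frac1qvf(x,v)-F(x,v)\Big)\Big],
\end{equation}
and all the integrands on the right are nonnegative. The exponent $p$ is subcritical in dimension $N-1$. Hence $H$ embeds compactly in $L^p(\Om\cap\mathcal T)$, as well as in $L^q(\Om)$. Together with \eqref{J}, this gives the Palais--Smale condition on $H$.

The mountain pass theorem and the principle of symmetric criticality yield a nonzero critical point $v_\kappa\in H$ of $J$. It is nonnegative and continuous on $\bar\Om$. Moreover, $J(v_\kappa)\le\max_{t>0}J(t\phi)$ for every nonzero $\phi\ge0$ in $H$ supported in $\mathcal T$.

\medskip

\emph{Estimate for $J(v_\kappa)$.} On the space $\mathcal D=\{w\in L^q(\R^{N-1}):\nabla w\in L^2\}$ consider
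$$\mathcal I(w)=\int_{\R^{N-1}}\Big(\frac12|\nabla w|^2+\frac1q|w|^q-\frac1p|w|^p\Big),\qquad b=\inf_{w\ne0}\max_{t>0}\mathcal I(tw).$$
By the Gagliardo--Nirenberg inequality, $\mathcal D$ embeds in $L^p$. So $\mathcal I\ge c\varrho^q-C\varrho^p$ on the sphere of small radius $\varrho$ in $\mathcal D$, and $b>0$.

By density and Schwarz symmetrization, the infimum may be taken over nonnegative radial Lipschitz functions $w$ with compact support. For such $w$, the function $\phi(y)=w(\kappa(y-y_0))$ is admissible when $\kappa$ is large. The sets $\kappa(\omega-y_0)$ converge to a half-space whose boundary contains the origin. It follows that
\begin{equation}\label{upper}
\limsup_{\kappa\to\infty}J(v_\kappa)\le\pi r_0b.
\end{equation}
By \eqref{J}, the quantities $\kappa^{N-3}\|v_\kappa\|^2$ and $\kappa^{N-1}\int_{\Om\cap\mathcal T}v_\kappa^p$ are bounded. Since $J'(v_\kappa)v_\kappa=0$, so is $\kappa^{N-1}|v_\kappa|_q^q$.

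\medskip

\emph{Removal of the penalization.} Let $t_0=2^{-1/\theta}$. We claim that $v_\kappa\le t_0$ on $\bar\Om\cap\partial\mathcal T$ for large $\kappa$. Otherwise, along a sequence $\kappa\to\infty$, there are points $y_\kappa\to y_*=(r_*,x_*'')$ with $|y_\kappa-y_0|=\delta$ and $v_\kappa(y_\kappa)>t_0$. Note that $r_*\ge3r_0/4$.

The functions $w_\kappa(y)=v_\kappa(y_\kappa+y/\kappa)$ are bounded in $H^1$ on bounded sets. They solve uniformly elliptic Neumann problems with subcritical growth in $N-1$ variables. They are therefore locally bounded in a H\"older norm, up to the boundary. A subsequence converges to a function $w\ge0$ on a set $\Pi$, which is $\R^{N-1}$ or a half-space. We have $w(0)\ge t_0$, $w\in L^q(\Pi)$, $\nabla w\in L^2(\Pi)$, and
$$-\Delta w+w^{q-1}=f_*(y,w)\quad\text{in }\Pi,$$
with the Neumann condition if $\Pi$ is a half-space. Here $f_*$ is defined like $f$, with a half-space in place of $\mathcal T$.

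Let $\mathcal I_*$ be the energy of this problem. Since $f_*/t^{q-1}$ is nondecreasing, $\mathcal I_*(w)=\max_{t>0}\mathcal I_*(tw)$. Since $f_*\le t_+^{p-1}$, we obtain $\mathcal I_*(w)\ge b$ if $\Pi=\R^{N-1}$. If $\Pi$ is a half-space, even reflection gives $\mathcal I_*(w)\ge b/2$.

By lower semicontinuity, every neighbourhood of $y_*$ contributes at least $2\pi r_*\mathcal I_*(w)-o(1)$ to the right hand side of \eqref{J}. If $\Pi$ is a half-space, then $y_*\in\partial\omega$, and $x_*''\ne0$ by the choice of $\delta$. The distinct point $(r_*,-x_*'')$ then contributes the same amount. In both cases
$$\liminf J(v_\kappa)\ge2\pi r_*b\ge\tfrac32\pi r_0b.$$
This contradicts \eqref{upper} and proves the claim.

We can now test the equation of $v_\kappa$ with the function equal to $(v_\kappa-t_0)_+$ outside $\mathcal T$ and to $0$ in $\mathcal T$. Since $f\le\frac12t_+^{q-1}$ outside $\mathcal T$, this function vanishes. Hence $f(x,v_\kappa)=v_\kappa^{p-1}$ everywhere, and $v_\kappa$ solves \eqref{scaled}. It is positive by the maximum principle. The corresponding solution $u$ of \eqref{P} satisfies
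$$\Phi_\alpha(u)=\kappa J(v_\kappa)\le C\alpha^{1/s}.$$

\emph{Estimate for $m(u)$.} Let $\mathcal E:H^1(\Om)\to H^1(\R^N)$ be a bounded linear extension operator. If $Q_u(\phi)<0$, then
$$\int_{\R^N}|\nabla\mathcal E\phi|^2<C\int_\Om|u|^{p-2}(\mathcal E\phi)^2.$$
By the Cwikel--Lieb--Rozenblum inequality (see \cite{LY}), for $V\ge0$ and $N\ge3$ the operator $-\Delta-V$ on $\R^N$ has at most $C_N\int_{\R^N}V^{N/2}$ negative eigenvalues. Therefore $m(u)\le C|u|_p^p\le C\Phi_\alpha(u)$. This completes the proof of Theorem~\ref{T3}.\hfill$\square$

\appendix

\section{The construction of the vector field}

In this appendix we prove Proposition~\ref{field}. Matrices carry the operator norm, and $(DX)_{ij}=\partial_jX_i$. For a map $M$ defined on $\R^N$, we denote by $|M|_\infty$ its supremum norm and by $[M]$ its Lipschitz constant. Let $\eta=2^{-j_0}$, where the integer $j_0\ge1$ will depend only on $\Om$, and put
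$$\|M\|_\eta=|M|_\infty+\sqrt\eta\,[M].$$

\emph{An approximate primitive.} Let $E_j^i\subset\R$ be the projection of $E_j$ on the $i$-th axis. It is an open set. Define $g_j,\Psi_j:\R^N\to\R^N$ by
$$g_j^i(x)=\big|E_j^i\cap(-\infty,x_i)\big|,\qquad\Psi_j(x)=x-g_j(x).$$
Both maps are $1$-Lipschitz, and $|g_j|_\infty\le2^{-j}$. On $E_j$ we have $Dg_j=I$, and $\Psi_j$ is locally constant.

For a bounded Lipschitz matrix field $M$, set
$$M_{j_0}=M\circ\Psi_{j_0},\qquad M_j=M\circ\Psi_j-M\circ\Psi_{j-1}\ \ (j>j_0),\qquad\mathcal KM=\sum_{j\ge j_0}M_j\,g_j.$$
For $j>j_0$ we have $|M_j|_\infty\le3\cdot2^{-j}[M]$ and $[M_j]\le2[M]$. Thus
\begin{equation}\label{terms}
|M_jg_j|_\infty\le3\cdot4^{-j}[M],\qquad[M_jg_j]\le5\cdot2^{-j}[M].
\end{equation}
Summing, and adding the term $j=j_0$, we find
$$|\mathcal KM|_\infty\le\eta|M|_\infty+\eta^2[M],\qquad[\mathcal KM]\le|M|_\infty+6\eta[M].$$
So the linear operator $\mathcal K$ satisfies
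\begin{equation}\label{small}
\|\mathcal KM\|_\eta\le7\sqrt\eta\,\|M\|_\eta.
\end{equation}

Let $j\ge j_0$. Because the sets are nested, on $E_j$ the matrices $M_{j_0},\dots,M_j$ are locally constant and $Dg_{j_0}=\dots=Dg_j=I$. Hence the derivative of $\sum_{i=j_0}^jM_ig_i$ equals $M\circ\Psi_j$ there, and this differs from $M$ by at most $2^{-j}[M]$. Estimating the remaining terms by \eqref{terms}, we obtain
\begin{equation}\label{prim}
|D(\mathcal KM)-M|\le6\cdot2^{-j}[M]\qquad\text{a.e.\ in }E_j.
\end{equation}

\emph{The field near the boundary.} Let $d$ be the signed distance to $\partial\Om$, and choose $d_0>0$ so that $d$ is smooth on $\{|d|<4d_0\}$. On this set put $n=\nabla d$ and $P=I-n\otimes n$. For $\xi\in\R^N$ let
$$A(x,\xi)=D_x\big(d(x)n(x)+P(x)\xi\big),\qquad\Sigma(x,\xi)=I-\sym A(x,\xi).$$
Since $n$ and $P$ are constant along normal lines, $An=n$. So $n\cdot\Sigma n=0$, and
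\begin{equation}\label{alg}
\sym\big(P\Sigma(2I-P)\big)=\Sigma-(I-P)\Sigma(I-P)=\Sigma.
\end{equation}

Take $\chi\in C_c^\infty(\{|d|<4d_0\})$ equal to $1$ on $\{|d|\le3d_0\}$, and define
$$G(x,\xi)=\chi(x)\,\Sigma(x,\xi)\,(2I-P(x)).$$
This is an affine function of $\xi$ with coefficients in $C_c^\infty(\R^N)$. Hence, for bounded Lipschitz maps $Y,Y':\R^N\to\R^N$,
$$\|G(\cdot,Y)-G(\cdot,Y')\|_\eta\le C_0\|Y-Y'\|_\eta,$$
with $C_0$ depending only on $\Om$. Fix $j_0$ so that $7C_0\sqrt\eta\le\frac12$ and $\eta<d_0$. By \eqref{small} and the contraction principle, there is a map $Y$ with
$$Y=\mathcal K\big(G(\cdot,Y)\big),\qquad|Y|_\infty+[Y]\le C.$$

On $\{|d|\le3d_0\}$ set $X_1=d\,n+PY$. This field is tangent to $\partial\Om$, and $DX_1=A(\cdot,Y)+P\,DY$ a.e. By \eqref{prim} and \eqref{alg}, for $j\ge j_0$,
\begin{equation}\label{X1}
\sym DX_1=\sym A+\sym(PG)+O(2^{-j})=I+O(2^{-j})
\end{equation}
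a.e.\ in $E_j\cap\{|d|\le3d_0\}$.

\medskip

\emph{The field in $\Om$.} Let $\chi_1$ be a smooth function with values in $[0,1]$, equal to $1$ on $\{|d|\le d_0\}$ and to $0$ on $\{|d|\ge2d_0\}$. Put $\zeta=\chi_1\circ\Psi_{j_0}$. Then $[\zeta]\le C$. Since $|\Psi_{j_0}(x)-x|\le\eta<d_0$, we have $\zeta=1$ on $\partial\Om$ and $\zeta=0$ near $\{|d|\ge3d_0\}$. Define
$$X(x)=\zeta(x)X_1(x)+(1-\zeta(x))\,x.$$
This field is Lipschitz and tangent to $\partial\Om$, and $|DX|\le C$ a.e.\ in $\Om$. This gives the first bound of the proposition, and also the second one for $j<j_0$.

For $j\ge j_0$ the function $\zeta$ is locally constant on $E_j$. So $DX=\zeta DX_1+(1-\zeta)I$ a.e.\ in $E_j$, and the second bound follows from \eqref{X1}.\hfill$\square$

\end{document}
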